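\documentclass[a4paper, final, notitlepage, 10pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Klein}{\mathbb{Z}_2\times\mathbb{Z}_2}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A Direct Proof of the Characterization of Inoue Surfaces\\ with $p_g=0$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K^2=7$. Suppose that an involution $\sigma$ of $S$ fixes exactly two curves pointwise, of genera $3$ and $2$ and of self-intersection $0$ and $-1$ respectively. Chen and Shin proved that $S$ is then an Inoue surface.

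We give a simpler proof, which needs neither the theory of the bicanonical map nor the classification of commuting involutions. After one curve is contracted, $S/\sigma$ becomes a diagonal quotient of $C\times\PP^1$, where $C$ is the fixed curve of genus $2$. The hyperelliptic involution of $C$ gives a second involution of $S$, and the map onto the $4$-nodal cubic surface is read off from the product.
\end{abstract}

\section{Introduction}

Few families of minimal surfaces of general type with $p_g=0$ and $K^2=7$ are known. The oldest is due to Inoue \cite{inoue}. Mendes Lopes and Pardini \cite[Example~4.1]{MP1} describe its members as $\Klein$-covers of the $4$-nodal cubic surface, and show that the bicanonical map factors through one of the three covering involutions. Lee and Shin \cite[Section~5]{LS} compute the curves fixed by this involution. Chen and Shin prove that the numerical invariants of these curves single out Inoue's family.

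\begin{thm}[{\cite[Theorem~1.1]{CS}}]\label{thm:main}
Let $\sigma$ be an involution of a smooth minimal surface $S$ of general type with $p_g(S)=0$ and $K_S^2=7$. Suppose that the divisorial part of its fixed locus is $R_1+R_2$, where $R_1$ and $R_2$ are irreducible and
$$g(R_1)=3,\quad R_1^2=0,\quad g(R_2)=2,\quad R_2^2=-1.$$
Then $\sigma$ lies in a subgroup of $\mathrm{Aut}(S)$ isomorphic to $\Klein$, and $S$ is an Inoue surface.
\end{thm}

By the recent results \cite[Theorem~1.2]{CSZ} and \cite[Theorem~1.1]{CCSZ}, the hypothesis holds whenever $\sigma$ is the bicanonical involution and its fixed divisor is reducible.

The only earlier proof known to us is the original one. It starts from the theorems of \cite{MP1,MP2} on the bicanonical map, which provide a rational fibration on $S/\sigma$. It determines the singular fibers by a case analysis based on the classification of rational surfaces with many nodes \cite[Theorem~3.3]{DMP}. It then constructs pencils of genus $3$ and $2$ on $S/\sigma$ and a hyperelliptic pencil of genus $5$ on $S$, and the last of these yields a second involution. Finally, it identifies $S$ by Chen's classification of commuting involutions \cite[Theorem~1.1]{commuting}.

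The proof in this article uses none of these theorems and none of the three pencils. In Section~\ref{sec:fibration}, one identity for the intersection form gives both the rational fibration and a curve to be contracted. In Section~\ref{sec:proof}, we pull the contracted fibration back to the curve $C\cong R_2$ itself. The result is a $\PP^1$-bundle with four disjoint sections, so it is $C\times\PP^1$. On this product the branch curves are invariant under the hyperelliptic involution of $C$, simply because all bicanonical sections of a genus $2$ curve are. This gives the second involution, and the quotient of $S$ by both involutions can then be written down directly.

Several ingredients come from earlier work, although we prove them here. The divisor $2K_W+B_1$, the curve $G$, the relation \eqref{eq:class} and the contraction of $G$ appear in \cite[Section~3]{CS}; see also the treatment by adjoint systems in \cite[Section~3]{CSZ}. The monodromy argument of Section~\ref{sec:curve} is that of \cite[Lemma~5.4]{CS}, and Lemma~\ref{lem:recognize} plays the role of the last step of \cite[Subsection~4.3]{commuting}. Removing double fibers by a base change is a method of \cite{DMP}, which leads to a product of curves in Pardini's work \cite{doubleplane} on the case $K^2=8$. A related double cover is used in \cite[Section~2]{CCSZ}. The description of the $4$-nodal cubic as a quotient of the sextic del Pezzo surface is classical. What is new is the use of the product $C\times\PP^1$ to construct the involution and to identify $S$, together with the short derivation in Section~\ref{sec:fibration}.

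\paragraph{Notation and conventions}
We work over $\CC$, and local coordinates are analytic. Linear equivalence is written $\equiv$; on a smooth rational surface it coincides with numerical equivalence. The Picard number is denoted by $\rho$. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$, a nodal curve is a $(-2)$-curve, and a node is a singularity $\CC^2/\{\pm1\}$. The inertia of a branch curve of a $\Klein$-cover is the involution that fixes its preimage pointwise.

\section{Standard results and Inoue surfaces}\label{sec:known}

Besides the basic theory of surfaces, we use the following facts.
\begin{enumerate}[\upshape (F1)]
\item An involution of a smooth projective surface with $p_g=q=0$, with fixed divisor $R$, has $KR+4$ isolated fixed points. This is the holomorphic Lefschetz formula; see \cite[Lemma~4.2]{DMP}.
\item A smooth double cover of a smooth rational surface is determined by its branch divisor. A smooth $\Klein$-cover of such a surface is determined by its branch data, that is, by the three branch divisors with given inertia. The sum of any two of these divisors is divisible by $2$ in the Picard group. See \cite[Section~2]{abelian}.
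\item A projective surface with $-K$ ample and $K^2=3$, whose singularities are four nodes, is a cubic surface in $\PP^3$, and it is unique up to isomorphism. See \cite[Sections~8.3 and~9.2]{dolgachev}.
\end{enumerate}

Let $X$ be the $4$-nodal cubic. Its minimal resolution $\widetilde X$ is the blowup of $\PP^2$ at the six vertices of a complete quadrilateral. The four sides give the nodal curves. The three diagonals give the only lines $\Gamma_1,\Gamma_2,\Gamma_3$ of $X$ that avoid the nodes, and $\Gamma_i^2=-1$, $\Gamma_i\Gamma_j=1$ for $i\ne j$. For $\{i,j,k\}=\{1,2,3\}$, the system $\Lambda_i:=|\Gamma_j+\Gamma_k|$ is a base point free pencil of conics. Its singular members are $\Gamma_j+\Gamma_k$ and two double lines. Each double line contains two nodes, so $\Lambda_i$ divides the nodes into two pairs.

We recall the description of Inoue surfaces in \cite[Example~4.1]{MP1} and \cite[Example~3.1]{commuting}. Take smooth conics $Q_1,Q_1'\in\Lambda_1$, $Q_2\in\Lambda_2$ and $Q_3\in\Lambda_3$ such that the sum of
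\begin{equation}\label{eq:inoue}
D_1=\Gamma_1+Q_2,\qquad D_2=\Gamma_2+Q_3,\qquad D_3=\Gamma_3+Q_1+Q_1'
\end{equation}
is reduced with normal crossings. Let $Z_1$ and $Z_3$ be the sums of the nodal curves over the two pairs of nodes given by $\Lambda_2$. The $\Klein$-cover of $\widetilde X$ with branch data $(D_1+Z_1,\,D_2,\,D_3+Z_3)$ has eight $(-1)$-curves over the nodal curves. An \emph{Inoue surface} is a surface obtained by contracting them. The numbering of the $\Gamma_i$ and the order of the two pairs do not matter, since the symmetric group on the four sides permutes these choices transitively.

\begin{lem}\label{lem:recognize}
Let $\{1,g_1,g_2,g_3\}\cong\Klein$ act faithfully on a smooth surface $S$ with quotient $X$. Suppose that the branch curves with inertia $g_1$ are $\Gamma_1,Q_2$, and that the other branch curves are $\Gamma_2,\Gamma_3,Q_1,Q_1',Q_3$, where $Q_i\in\Lambda_i$ and $Q_1'\in\Lambda_1$ are distinct smooth conics. Then $S$ is an Inoue surface.
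\end{lem}
\begin{proof}
In suitable local coordinates, a nontrivial stabilizer is generated by a reflection, or is the whole group acting by $(\pm x,\pm y)$, or is $\{\pm1\}$. Only the last case gives a singular point of $X$. Hence the branch curves cross normally, two of them that meet have different inertia, and each node has an inertia element too, which generates the stabilizer of its two preimages.

We may assume that $\Gamma_3$ has inertia $g_3$. Since $\Gamma_3$ meets $\Gamma_2$ and $Q_3$, and $Q_3$ meets $Q_1$ and $Q_1'$, the curves with inertia $g_i$ form the divisor $D_i$ of \eqref{eq:inoue}. Blowing up the eight points over the nodes, we obtain a smooth cover of $\widetilde X$ with branch data $D_i+Z_i$, where $Z_i$ is the sum of the nodal curves over the nodes with inertia $g_i$.

Let $\ell\subset\widetilde X$ be the strict transform of a line supporting a double member of $\Lambda_1$ or $\Lambda_2$. Then $(Z_1+Z_2+Z_3)\ell=2$, and the three numbers $(D_i+Z_i)\ell$ have the same parity by (F2). For $\Lambda_1$ we have $(D_1\ell,D_2\ell,D_3\ell)=(2,1,0)$, so the two nodes on the line have inertia $g_1$ and $g_3$. For $\Lambda_2$ the triple is $(0,2,2)$, so the two nodes on the line have the same inertia. Thus $Z_2=0$, and $Z_1,Z_3$ correspond to the two pairs given by $\Lambda_2$.
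\end{proof}

\section{The branch curves and the rational fibration}\label{sec:fibration}

From now on $S$ and $\sigma$ are as in Theorem~\ref{thm:main}. We have $q(S)=0$ because $\chi(\O_S)>0$. The curves $R_1,R_2$ are smooth and disjoint, and $K_SR_1=4$, $K_SR_2=3$ by adjunction. By (F1), $\Sigma:=S/\sigma$ has $11$ nodes. Let $\pi\colon S\to\Sigma$ be the quotient map and $W\to\Sigma$ the minimal resolution, with nodal curves $N_0,\dots,N_{10}$. The curves $B_i:=\pi(R_i)\cong R_i$ avoid the nodes. We use the same letter for a curve on $\Sigma$ and its strict transform on $W$.

The formulas $\pi^*B_i=2R_i$ and $\pi^*K_\Sigma\equiv K_S-R_1-R_2$ give
$$K_W^2=-4,\qquad K_WB_1=K_WB_2=4,\qquad B_1^2=B_1B_2=0,\qquad B_2^2=-2.$$
In particular $B_1$ is nef. So is $2K_W+B_1+B_2$, because $\pi^*(2K_\Sigma+B_1+B_2)\equiv2K_S$. Since $p_g(W)=q(W)=0$, Noether's formula gives $\rho(W)=14$. Put
$$M:=2K_W+B_1,\qquad T:=B_1-B_2.$$
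Then $M^2=MT=B_1T=0$, $MB_1=MB_2=8$, $T^2=-2$ and $K_WM=-4$.

\begin{lem}\label{lem:identity}
The classes $M,B_1,T,N_0,\dots,N_{10}$ form a basis of $H^2(W,\QQ)$. If $E$ is a $(-1)$-curve on $W$ and $b:=B_1E$, then
\begin{equation}\label{eq:identity}
(TE)^2+\sum_{j=0}^{10}(N_jE)^2=2+\frac{b(b-2)}2.
\end{equation}
\end{lem}
\begin{proof}
The intersection matrix of these $14$ classes is the direct sum of $\left(\begin{smallmatrix}0&8\\8&0\end{smallmatrix}\right)$ and twelve copies of $(-2)$. So they form a basis, and every class $E$ satisfies
$$E^2=\tfrac14(ME)(B_1E)-\tfrac12(TE)^2-\tfrac12\sum_j(N_jE)^2.$$
For a $(-1)$-curve, substitute $E^2=-1$ and $ME=b-2$.
\end{proof}

\begin{prop}\label{prop:fibration}
\begin{enumerate}[\upshape (a)]
\item There is a fibration $f\colon W\to\PP^1$ with general fiber $F\cong\PP^1$ and $M\equiv2F$. In particular $W$ is rational, $FB_1=FB_2=4$ and $FN_j=0$ for all $j$.
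\item For a suitable numbering of the $N_j$, some fiber of $f$ contains a $(-1)$-curve $G$ with $B_1G=2$, $B_2G=N_0G=1$ and $N_jG=0$ for $j\ge1$. Moreover,
\begin{equation}\label{eq:class}
B_1+2G+N_0\equiv B_2+F.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(a) Since $B_1(K_W-M)<0$, we have $h^2(M)=0$, and so $h^0(M)\ge3$ by Riemann--Roch. Suppose that $ME<0$ for an irreducible curve $E$. Then $E^2<0$ and $2K_WE<-B_1E\le0$, so $E$ is a $(-1)$-curve and $b=B_1E$ is $0$ or $1$. If $b=1$, the right side of \eqref{eq:identity} is not an integer. If $b=0$, then $B_2E\ge2$ because $2K_W+B_1+B_2$ is nef; thus $(TE)^2\ge4$, which contradicts \eqref{eq:identity}. Hence $M$ is nef.

The moving part $M_0$ of $|M|$ now satisfies $0=M^2\ge MM_0\ge M_0^2\ge0$. So $|M_0|$ is composed with a fibration $f$, whose base is $\PP^1$ as $q(W)=0$, and whose fiber $F$ has $MF=0$. By the index theorem, $M$ is numerically equivalent to $aF$ with $a>0$. From $aK_WF=-4$ and adjunction we get $K_WF=-2$ and $a=2$.

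(b) On a ruled surface, the classes orthogonal to $F$ are spanned by the components of the fibers. Since $TF=0$ and $T^2\ne0$, some component has nonzero intersection with $T$. Its fiber is then reducible and has a component $G$ with $TG>0$. Hence $B_1G>B_2G\ge0$. As $MG=0$, we have $2K_WG=-B_1G<0$, so $G$ is a $(-1)$-curve and $B_1G=2$. Now \eqref{eq:identity} reads
$$(TG)^2+\sum_j(N_jG)^2=2.$$
Therefore $TG=1$, that is $B_2G=1$, and one of the numbers $N_jG$ is $1$ while the others vanish. Finally, the two sides of \eqref{eq:class} have the same intersection number with each class of the basis in Lemma~\ref{lem:identity}.
\end{proof}

Let $W\to W'$ be the contraction of $G$ and then of the image of $N_0$. The curves $N_1,\dots,N_{10}$ remain disjoint nodal curves on $W'$, and we contract them to obtain a surface $\Sigma'$ with ten nodes. The induced morphism $\nu\colon\Sigma\to\Sigma'$ contracts $G$ to a smooth point $p$. Put $B_i':=\nu(B_i)$, and let $f'\colon\Sigma'\to\PP^1$ be the induced fibration.

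\begin{cor}\label{cor:contraction}
\begin{enumerate}[\upshape (a)]
\item The curves $B_1',B_2'$ avoid the nodes, $B_1'\cap B_2'=\{p\}$ and $B_1'\equiv B_2'+F$.
\item The curve $B_2'$ is smooth of genus $2$. If $u,v$ are local coordinates at $p$ with $B_2'=\{v=0\}$, then $\nu$ is the blowup of the ideal $(u^2,v)$.
\item The fibration $f'$ has five double fibers and is smooth outside them. Near any point of a double fiber, $\Sigma'$ is $\CC^2$ or $\CC^2/\{\pm1\}$, with $f'(x,y)=x^2$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:fibration}~(b). Since $B_2G=1$ and $B_2N_0=0$, the curve $B_2'$ is smooth, and $W$ is obtained from $W'$ by blowing up $p$ and then the point of $B_2'$ infinitely near to $p$. Contracting the first exceptional curve $N_0$ leaves the blowup of $(u^2,v)$. This proves (b).

A fiber of $W'$ containing $k$ of the curves $N_1,\dots,N_{10}$ has at least $k+1$ components, so it contributes at least $k$ to $\rho(W')-2=10$. Hence every fiber has exactly one component other than these curves. A singular fiber is therefore $m\Phi+\sum m_jN_j$ with $\Phi$ irreducible and $\Phi^2<0$. The equation $K_{W'}F=-2$ shows that $\Phi$ is a $(-1)$-curve and $m=2$. Then $FN_j=0$ gives $m_j=\Phi N_j$, and $F\Phi=0$ gives $\sum m_j^2=2$. So there are five singular fibers, each a chain $N_i+2\Phi+N_j$, and they become double fibers on $\Sigma'$.

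The image of $\Phi$ is smooth away from the nodes. Its preimage in the local cover $\CC^2$ of a node is also smooth, because $\Phi N_j=1$. In both cases $f'$ is locally the square of a coordinate $x$. At a node $x^2$ is even and $dx\neq0$, so $x$ is odd, and we complete it with a second odd coordinate $y$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Put $C:=B_2'$ and $\gamma:=f'|_C\colon C\to\PP^1$. This map has degree $4$. Since $C$ avoids the nodes, the five double fibers cut out fibers of $\gamma$ that are divisible by $2$. By Lemma~\ref{lem:curve} below, $\gamma$ is a Galois cover, branched exactly under the double fibers, and its group $A\cong\Klein$ contains the hyperelliptic involution $\iota$ of $C$.

\begin{prop}\label{prop:product}
There is a faithful action of $A$ on $\PP^1$ such that $\Sigma'\cong(C\times\PP^1)/A$ for the diagonal action. The quotient map $\psi\colon C\times\PP^1\to\Sigma'$ is \'etale away from the nodes, $f'(\psi(c,z))=\gamma(c)$, and $\psi^{-1}(B_2')=C\times O$ for an orbit $O\subset\PP^1$ of four points.
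\end{prop}
\begin{proof}
Let $P$ be the normalization of $\Sigma'\times_{\PP^1}C$, with projection $\psi\colon P\to\Sigma'$. The group $A$ acts on $P$ with quotient $\Sigma'$. At a ramification point $\gamma$ is $w\mapsto w^2$. So by Corollary~\ref{cor:contraction}~(c), over a double fiber $P$ is locally the normalization of $w^2=x^2$. Over a smooth point this consists of the two sheets $w=\pm x$, and over a node it is $\CC^2$ with $w=x$. Hence $\psi$ is \'etale away from the nodes, and $P\to C$ is smooth, that is, a $\PP^1$-bundle.

The curve $\psi^{-1}(B_2')$ is \'etale over $B_2'$, hence smooth. It is therefore the normalization of $C\times_{\PP^1}C$, which is the union of the graphs of the elements of $A$. So it consists of four disjoint sections of $P\to C$, permuted transitively by $A$. Sending three of them to $0,1,\infty$ gives an isomorphism $P\cong C\times\PP^1$. The fourth is the graph of a map $C\to\PP^1$ omitting $\infty$, so it is constant as well. Each element of $A$ permutes these four constant sections, so its action on the coordinate $z\in\PP^1$ does not depend on the point of $C$. Thus the action is diagonal. It is faithful on $\PP^1$ because it has an orbit of four points.
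\end{proof}

The automorphism $\iota\times\id$ of $C\times\PP^1$ commutes with the diagonal group $A$ and does not belong to it. It therefore induces an involution $\tau'$ of $\Sigma'$.

\begin{prop}\label{prop:involution}
\begin{enumerate}[\upshape (a)]
\item The involution $\tau'$ preserves $B_1'$ and $B_2'$. We have $p=\psi(c_0,z_0)$ with $\iota(c_0)=c_0$ and $z_0\in O$.
\item It lifts to an involution $\bar\tau$ of $\Sigma$ that fixes $G$ pointwise, and $\Sigma/\bar\tau$ is the blowup of $\Sigma'/\tau'$ at the image of $p$, which is a smooth point.
\item The involution $\bar\tau$ lifts to an involution $\tau$ of $S$, and $\langle\sigma,\tau\rangle\cong\Klein$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Clearly $\iota\times\id$ preserves $C\times O$. Since $B_1'\equiv B_2'+F$, the divisor $\psi^*B_1'$ is defined by an element of
$$H^0(C,\gamma^*\O_{\PP^1}(1))\otimes H^0(\PP^1,\O_{\PP^1}(4)).$$
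By Lemma~\ref{lem:curve}, every element of the first factor is a pullback from $C/\iota$. So $\iota\times\id$ preserves $\psi^*B_1'$ too. It follows that $\tau'$ fixes $p$, the only point of $B_1'\cap B_2'$. Write $p=\psi(c_0,z_0)$ with $z_0\in O$. As $z_0$ has trivial stabilizer, $\psi$ is injective on $C\times\{z_0\}$, and so $\iota(c_0)=c_0$.

(b) Choose a coordinate $u$ at $c_0$ with $\iota^*u=-u$, and a coordinate $v$ at $z_0$. These are coordinates on $\Sigma'$ at $p$, in which $B_2'=\{v=0\}$ and $\tau'(u,v)=(-u,v)$. The functions $u^2,v$ are coordinates on $\Sigma'/\tau'$. By Corollary~\ref{cor:contraction}~(b), $\Sigma$ is given over this neighborhood by
$$su^2=tv,\qquad [s:t]\in\PP^1.$$
The involution $u\mapsto-u$ of this surface fixes the exceptional curve pointwise, and its quotient is the blowup of the origin in the $(u^2,v)$-plane.

(c) The blowup of $S$ at the isolated fixed points of $\sigma$ is the double cover of $W$ branched along $B_1+B_2+\sum N_j$. The involution induced by $\bar\tau$ on $W$ preserves $B_1$, $B_2$ and $\sum N_j$. By (F2) it lifts to the double cover. The lift permutes the curves over the $N_j$, so it descends to an automorphism $\tau$ of $S$. Both $\tau\sigma\tau^{-1}$ and $\tau^2$ belong to the covering group $\{1,\sigma\}$ of $\pi$. The first is nontrivial, so it is $\sigma$. Since $\tau$ preserves the two-point fiber of $\pi$ over a general point of $G$, its square fixes both points. Hence $\tau^2=1$.
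\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to verify the hypotheses of Lemma~\ref{lem:recognize} for $X:=S/\langle\sigma,\tau\rangle=\Sigma/\bar\tau$ and $g_1=\sigma$. Put
$$Y:=(C/\iota)\times(\PP^1/\iota)\cong\PP^1\times\PP^1,$$
and call the fibers of its first and second projections vertical and horizontal lines respectively. The generator $\theta$ of $A/\langle\iota\rangle$ acts nontrivially on both factors, so it has four fixed points on $Y$. The group generated by the diagonal $A$ and $\iota\times\id$ contains $\langle\iota\rangle\times\langle\iota\rangle$ with index $2$. This gives $\Sigma'/\tau'=Y/\theta$ and a commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
C\times\PP^1\ar[r]\ar[d]_{\psi} & Y\ar[d]\\
\Sigma'\ar[r] & Y/\theta.
}}
\end{equation}
The top map is branched along six vertical and two horizontal lines, given by the fixed points of $\iota$ on $C$ and on $\PP^1$. Stabilizers of points on a smooth curve are cyclic, so none of these points is fixed by all of $A$. Hence $\theta$ exchanges the eight lines in pairs. The downward maps in \eqref{eq:diagram} are unramified in codimension one, so the branch curves of the bottom map are exactly the images of these four pairs.

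Let $y\in Y$ be the image of $(c_0,z_0)$. The vertical line through $y$ is one of the six branch lines. Since $z_0$ has trivial stabilizer, the horizontal line through $y$ is neither a branch line nor $\theta$-invariant. Thus $y$ and $\theta(y)$ lie on no common vertical or horizontal line, and the blowup $\widetilde Y$ of $Y$ at these two points is a del Pezzo surface of degree $6$. By Proposition~\ref{prop:involution}~(b), $X=\widetilde Y/\theta$. So $X$ has four nodes, $-K_X$ is ample and $K_X^2=3$. By (F3), $X$ is the $4$-nodal cubic.

On $\widetilde Y$ there are three pairs of disjoint $(-1)$-curves exchanged by $\theta$: the strict transforms of the horizontal lines through $y$ and $\theta(y)$, the two exceptional curves, and the strict transforms of the vertical lines through $y$ and $\theta(y)$. Their images are the three lines of $X$ that avoid the nodes. We call them $\Gamma_1,\Gamma_2,\Gamma_3$, in this order. Then $\Gamma_1$ is the image of $B_2$, and $\Gamma_2$ is the image of $G$. The vertical lines map to the pencil $\Lambda_1=|\Gamma_2+\Gamma_3|$, whose pullback to $\Sigma$ is $|F|$. The horizontal lines map to $\Lambda_3=|\Gamma_1+\Gamma_2|$.

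The branch curves of $\Sigma\to X$ are $\Gamma_2$ and the curves given by the four pairs of branch lines. The three vertical pairs give $\Gamma_3$ and two smooth conics $Q_1,Q_1'\in\Lambda_1$. The horizontal pair gives a smooth conic $Q_3\in\Lambda_3$.

Finally, let $Q_2\subset X$ be the image of $B_1$. The curves $B_1$ and $B_2$ are $\bar\tau$-invariant. They are not fixed pointwise, since all the branch curves just listed are rational. So they map with degree $2$ onto $Q_2$ and $\Gamma_1$, and pushing \eqref{eq:class} forward to $X$ gives
$$2Q_2+2\Gamma_2\equiv2\Gamma_1+2(\Gamma_2+\Gamma_3).$$
Thus the irreducible curve $Q_2$ is numerically equivalent to $\Gamma_1+\Gamma_3$. It has degree $2$ and lies in a member of $\Lambda_2$, so it is a smooth conic of that pencil. The branch curves of $S\to X$ with inertia $\sigma$ are $\Gamma_1$ and $Q_2$, and the others are $\Gamma_2,\Gamma_3,Q_1,Q_1',Q_3$. By Lemma~\ref{lem:recognize}, $S$ is an Inoue surface.
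\end{proof}

\section{A lemma on genus two curves}\label{sec:curve}

\begin{lem}[{cf.~\cite[Lemma~5.4]{CS}}]\label{lem:curve}
Let $C$ be a smooth projective curve of genus $2$, and let $\gamma\colon C\to\PP^1$ be a map of degree $4$ with five fibers divisible by $2$. Then $\gamma$ is ramified only in these fibers, with index $2$ at each of their points. It is a Galois cover with group $\Klein$, and this group contains the hyperelliptic involution $\iota$. Every section of $\gamma^*\O_{\PP^1}(1)$ is a pullback from $C/\iota$.
\end{lem}
\begin{proof}
The ramification divisor has degree $10$. Each of the five fibers contributes at least $2$, with equality only if it consists of two distinct double points. So all five have this form, and there is no other ramification. The local monodromies are double transpositions, so they generate a transitive subgroup of the normal Klein subgroup of $\mathrm{S}_4$, hence all of it. As this group has order $4=\deg\gamma$, the cover is Galois.

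The product of the five local monodromies is trivial, so the three involutions occur among them with multiplicities of equal parity. These multiplicities must be $3,1,1$. The first involution has six fixed points, so it is $\iota$. Therefore $\gamma^*\O_{\PP^1}(1)$ is the pullback of $\O(2)$ from $C/\iota\cong\PP^1$, that is, $\O_C(2K_C)$. Both sheaves have a $3$-dimensional space of sections, which proves the last assertion.
\end{proof}

\end{document}
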